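# Numerical Range Inclusion, Dilation, and the Classification of Maximal Operator Systems of Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator system is maximal if every unital positive map on it is completely positive. Li and Poon proved that a three-dimensional operator system in $M_n$ is maximal if it contains a rank one normal matrix. We determine all maximal operator systems of matrices, in every dimension. Their positive cones are exactly the cones built from a simplicial cone by repeatedly attaching rational moment curves, and each is described by an explicit block Hankel pencil. As a consequence, we characterize the matrices $A$ for which $W(B)\subseteq W(A)$ implies that $B$ dilates to $A\otimes I$.

## 1. Introduction

Write $M_n$ for the $n\times n$ complex matrices and $W(A)=\{\langle Ax,x\rangle:\|x\|=1\}$ for the numerical range of an operator $A$. An operator $B$ *dilates to* $A\otimes I$ if $B=X^*(A\otimes I)X$ for some isometry $X$. For $A\in M_n$ this forces $W(B)\subseteq W(A)$. The converse holds when $A\in M_2$ and when $A\in M_3$ is unitarily reducible; see [1, 2, 6].

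The question belongs to the theory of operator systems. A self-adjoint subspace $\mathcal S\subseteq M_n$ containing $I$ is *maximal*, or an *OMAX*, if every unital positive map from $\mathcal S$ to the operators on a Hilbert space is completely positive [17]. For Hermitian $A_1,\dots,A_m$, the system $\operatorname{span}\{I,A_1,\dots,A_m\}$ is maximal exactly when every self-adjoint tuple with joint numerical range in $\operatorname{conv}W(A_1,\dots,A_m)$ dilates to $(A_1\otimes I,\dots,A_m\otimes I)$; see [15]. Our starting point is the following result.

**Theorem 1.1** (Li and Poon [15]). *A three-dimensional operator system in $M_n$ that contains a rank one normal matrix is an OMAX.*

Li and Poon also decided when $\operatorname{span}\{I,A,A^*\}$ is maximal if $A$ is a direct sum of blocks of size at most two. Toeplitz and Hankel matrices give maximal systems of higher dimension [8, 18]. Fritz, Netzer and Thom [9] studied which cones are positive cones of maximal systems of matrices; in their terminology, which smallest operator systems have a finite-dimensional realization. They proved that among polyhedral cones only the simplicial ones qualify. Netzer [16] excluded, in a stronger sense, the complex positive semidefinite cones of size at least two and the Lorentz cones of dimension at least four.

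We answer the question for all cones. A cone is *proper* if it is closed, convex and pointed, and has interior points.

**Definition 1.2.** Let $C'$ be a proper cone in a finite-dimensional real space $V'$. Let $m\ge1$ and $V=V'\oplus\operatorname{span}\{u_0,\dots,u_{2m-1}\}$. Let $J$ be $(0,1)$ or $\mathbb R$, and let $\lambda_1,\dots,\lambda_s$ be distinct real numbers outside $J$, where $s\ge0$. Let $r_0,\dots,r_s\in C'$, with $r_0\ne0$ if $J=\mathbb R$. The closed convex cone generated by $C'$ and the curve
$$\gamma(t)=\sum_{k=0}^{2m-1}t^ku_k+t^{2m}r_0+\sum_{j=1}^s\frac{r_j}{|t-\lambda_j|},\qquad t\in J,\tag{1.1}$$
is a *Gaussian extension* of $C'$. A *tower* is a cone obtained from a simplicial cone by finitely many Gaussian extensions.

**Theorem 1.3.** *A proper cone is linearly isomorphic to the positive cone of an OMAX in some $M_n$ if and only if it is a tower.*

A maximal system is determined by its positive cone and its unit. Thus the maximal systems of matrices are, up to complete order isomorphism, the explicit systems constructed in Section 3. For a single matrix, the condition of Theorem 1.1 turns out to be necessary once redundant summands are removed.

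**Theorem 1.4.** *For $A\in M_n$ the following are equivalent.*

(a) *$\operatorname{span}\{I,A,A^*\}$ is an OMAX.*

(b) *Every bounded operator $B$ with $W(B)\subseteq W(A)$ dilates to $A\otimes I$.*

(c) *$A$ is unitarily similar to $A_1\oplus A_2$, with $A_2$ possibly absent, where $W(A_2)\subseteq W(A_1)$ and $\operatorname{span}\{I,A_1,A_1^*\}$ contains a rank one Hermitian matrix.*

Section 2 collects basic results, and Section 3 shows that towers give maximal systems. Sections 4–6 prove the converse. We describe the boundary of the cone, show that an element of rank one forces a Gaussian extension, and then produce such an element.

## 2. Basic results

Let $C$ be a proper cone in a real space $V$ of dimension $d$. A *pencil* is a linear map $L$ from $V$ to the Hermitian operators on a finite-dimensional Hilbert space $U$, with $L(e)>0$ for some $e$. After a congruence we may assume $L(e)=I$. Put
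$$\mathcal D_k=\{X\in V\otimes\mathrm{Her}_k: L(X)\ge0\text{ on }U\otimes\mathbb C^k\}.$$
We say that $L$ *realizes* $C$ if, for every $k$, $\mathcal D_k$ is the set of finite sums $\sum y_\alpha\otimes a_\alpha a_\alpha^*$ with $y_\alpha\in C$ and $a_\alpha\in\mathbb C^k$. This set of sums is closed. By [17, Theorem 3.22], $\mathcal S\subseteq M_n$ is an OMAX exactly when the inclusion of its Hermitian part realizes its positive cone.

If $L$ realizes $C$, then by the theorems of Arveson and Choi every positive matrix-valued map on $V$ has the form $\sum W_\sigma^*L(\cdot)W_\sigma$. We call $L$ *reduced* if it is a direct sum of irreducible pencils, none of which can be omitted without changing some $\mathcal D_k$. Every realizable cone has a reduced realization.

Suppose $L$ realizes $C$. Let $\mathcal E$ be the set of extreme points of the base $\{y\in C:\operatorname{tr}L(y)=1\}$. Write $\langle F\rangle$ for the span of a set $F$. For $x\in C$, let $K_x=\ker L(x)$, let $P_x$ be the projection onto $K_x$, and let $F_x$ be the smallest face containing $x$. Then $\langle F_x\rangle=\{y:L(y)P_x=0\}$, and for $y$ in the base,
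$$\operatorname{tr}P_xL(y)\ge\|L(y)P_x\|_2^2\ge c\operatorname{dist}(y,\langle F_x\rangle)^2\tag{2.1}$$
with $c>0$. In particular, all faces are exposed. Part (a) of the next lemma is in [9].

**Lemma 2.1.** (a) *Every face of $C$ is realizable.*

(b) *For $x\in\partial C$, the compression $L_x$ of $L$ to $K_x$ realizes the closure of the image of $C$ in $V/\ker L_x$.*

*Proof.* (a) If $\sum y_\alpha\otimes a_\alpha a_\alpha^*$ has entries in $\langle F\rangle_{\mathbb C}$, an exposing functional shows that all $y_\alpha\in F$. So we may restrict $L$ to $\langle F\rangle$ and remove its common kernel.

(b) If $L_x(X)>0$, then $L(X+\tau x\otimes I)>0$ for large $\tau$. Decompose this element and take limits. The other inclusion is clear. ∎

For $X\in\mathcal D_k$ put
$$N(X)=\{\beta\in V\otimes\mathbb C^k:\operatorname{ran}L(\beta)\subseteq\operatorname{ran}L(X)\}.$$
An *atom* of $X$ is a nonzero $y\otimes a\in N(X)$ with $y\in\mathcal E$. Write $\xi(a)=(I\otimes a^*)\xi$ for $\xi\in U\otimes\mathbb C^k$. Then $y\otimes a\in N(X)$ means that $L(y)\xi(a)=0$ for all $\xi\in\ker L(X)$. The following lemma combines the dilation subspace of [7] with the range criterion for separability.

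**Lemma 2.2.** (a) *Let $X\in\mathcal D_k$ and $X'\in\mathcal D_{k'}$. Suppose the columns of $\beta\in V\otimes M_{k,k'}$ lie in $N(X)$ and those of $\beta^*$ lie in $N(X')$. Then $\beta$ is a sum of terms $y\otimes aa'^*$, where $y\otimes a$ is an atom of $X$ and $y\otimes a'$ is an atom of $X'$.*

(b) *$\langle F\rangle\cap\langle F'\rangle=\langle F\cap F'\rangle$ for all faces $F,F'$ of $C$.*

*Proof.* For small $\epsilon$, the matrix $\begin{pmatrix}X&\epsilon\beta\\ \epsilon\beta^*&X'\end{pmatrix}$ lies in $\mathcal D_{k+k'}$. Decompose it and read off the corner. Part (b) is the case $k=k'=1$. ∎

**Lemma 2.3.** *Let $L$ be reduced, let $F$ be a face, and let $L^F$ be any realization of $F$. If $x,y\in F$ and the ranges of $L^F(x)$ and $L^F(y)$ meet only in $0$, then the same holds for $L(x)$ and $L(y)$.*

*Proof.* Fix an irreducible summand $L_j$, acting on $U_j$. We first find $X$ such that $\ker L(X)$ is spanned by one vector $\xi$ whose support $\{\xi(a):a\in\mathbb C^k\}$ is $U_j$. Related statements appear in [3, 12].

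Since $L_j$ cannot be omitted, there are $X$ for which $L_j(X)\ge0$ is singular and all other summands are positive definite. Consider those of least nullity, over all sizes. For such $X$, the compression of every $L_j(Y)$ to the kernel is scalar, since otherwise a perturbation would lower the nullity. Choose $X$ and a kernel vector $\xi$ with support of largest dimension.

For $\beta=v\otimes a$ with $v\in V$, choose $\tau_\epsilon\to0$ so that $\begin{pmatrix}X&\epsilon\beta\\ \epsilon\beta^*&e\end{pmatrix}+\tau_\epsilon e\otimes I$ is on the boundary. It has the same nullity as $X$. So it has kernel vectors
$$\bigl(\xi_\epsilon,\,-\epsilon(1+\tau_\epsilon)^{-1}L_j(v)\xi_\epsilon(a)\bigr),\qquad \xi_\epsilon\to\xi.$$
By maximality, $L_j(v)\xi(a)$ lies in the support of $\xi$. The support is therefore invariant, and equals $U_j$. A kernel vector orthogonal to $\xi$ is orthogonal to every $L_j(e\otimes M)\xi=(I\otimes M)\xi$, so it is zero.

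Now suppose $L_j(x)\xi(a)+L_j(y)\xi(a')=0$. Then $x\otimes a+y\otimes a'\in N(X)$. By Lemma 2.2, it is a sum of atoms $z\otimes b$ of $X$ with $z\in F$. Write $L_j=\sum W_\sigma^*L^FW_\sigma$ on $\langle F\rangle$. Since $L_j(z)\xi(b)=0$, positivity gives $L^F(z)W_\sigma\xi(b)=0$. Hence
$$L^F(x)W_\sigma\xi(a)+L^F(y)W_\sigma\xi(a')=0.$$
Both terms vanish, and so $L_j(x)\xi(a)=0$. ∎

For a homogeneous polynomial $g$ on $V$, let $\operatorname{rk}_gx$ be the degree of $g$ in the direction $x$. Equivalently, $\operatorname{rk}_gx=\deg g-\operatorname{mult}_xg$. This rank is lower semicontinuous and subadditive in $x$, and additive over the factors of $g$. For $g=\det L$ it is the rank of $L(x)$. So for every factor $g$ of $\det L$, the rank is constant on the relative interior of each face, and in the situation of Lemma 2.3,
$$\operatorname{rk}_g(x+y)=\operatorname{rk}_gx+\operatorname{rk}_gy.\tag{2.2}$$

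A real factor $g$ of $\det L$ is hyperbolic, and we use the following facts [10, 19].

- The closure $C_g$ of the component of $\{g\ne0\}$ containing $e$ is a convex cone. Its lineality space is $\{y:\operatorname{rk}_gy=0\}$.
- If $a\in\operatorname{int}C_g$ and $x\in V$, then $g(x+ia)\neq0$, and $\tau\mapsto g(a+\tau x)$ has degree $\operatorname{rk}_gx$. Equivalently, the lowest order term of $g$ at $x$ does not vanish at $a$.

We also use the standard decomposition of semialgebraic sets and maps into Nash (analytic semialgebraic) pieces [4]. "Generic" means outside a semialgebraic set of smaller dimension.

## 3. Maximal operator systems from towers

At an end of $J$, the ray of $\gamma(t)$ tends to a ray in $C'$ or to the ray of a finite value of $\gamma$. Hence a Gaussian extension is a proper cone, generated by $C'$ and the finite values of $\gamma$ on $\overline J$. The cone $C'$ is the face on which the $u_0$-coordinate vanishes.

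Suppose $L'$ realizes $C'$, and write $L'(r_j)=R_jR_j^*$ with $R_j$ injective. For $X=Y+\sum u_k\otimes X_k$, where $Y$ is the $V'$-component, put
$$H=(X_{a+b})_{a,b=0}^{m-1},\qquad H'=(X_{a+b+1})_{a,b=0}^{m-1}.$$
Let $H_0=H$, and let $h_0$ be the block column $(X_m,\dots,X_{2m-1})$. For $j\ge1$, let $h_j$ be the block column $(X_0,\dots,X_{m-1})$, and let $H_j=\lambda_jH-H'$ if $\lambda_j\ge1$ and $H_j=H'-\lambda_jH$ if $\lambda_j\le0$. Define
$$L(X)=\begin{pmatrix}L'(Y)&R_0\otimes h_0^*&\cdots&R_s\otimes h_s^*\\ R_0^*\otimes h_0&I\otimes H_0&&\\ \vdots&&\ddots&\\ R_s^*\otimes h_s&&&I\otimes H_s\end{pmatrix}\oplus H'\oplus(H-H'),\tag{3.1}$$
omitting the last two summands if $J=\mathbb R$.

**Theorem 3.1.** *The pencil (3.1) realizes the Gaussian extension of $C'$. Hence every tower is realizable.*

*Proof.* We use the classical Gaussian quadrature for matrix moments. Let $v=(1,t,\dots,t^{m-1})^T$. At $\gamma(t)$ we have $H=vv^T$ and $h_0=t^mv$, while $H_j=|t-\lambda_j|vv^T$ and $h_j=v$ for $j\ge1$. So $L(\gamma(t))$ is a sum of positive semidefinite matrices. Also $L\ge0$ on $C'$.

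Conversely, suppose $H>0$, and suppose also that $0<H'<H$ if $J=(0,1)$. Then $\Lambda=H^{-1/2}H'H^{-1/2}$ has spectrum in $J$. Let $E_0,\dots,E_{m-1}$ be the block coordinate embeddings, and put $W=H^{1/2}E_0$. Since $H'E_a=HE_{a+1}$ for $a<m-1$, we have $\Lambda^aW=H^{1/2}E_a$ for $a<m$, and $\Lambda^mW=H^{-1/2}h_0$. Therefore
$$W^*\Lambda^kW=X_k\ \ (k<2m),\qquad h_0^*H_0^{-1}h_0=W^*\Lambda^{2m}W,\qquad h_j^*H_j^{-1}h_j=W^*|\Lambda-\lambda_j|^{-1}W.$$
If $\Lambda=\sum t_\alpha Q_\alpha$ is the spectral decomposition, it follows that
$$Y'=X-\sum\gamma(t_\alpha)\otimes W^*Q_\alpha W$$
has entries in $V'_{\mathbb C}$, and that $L'(Y')$ is the Schur complement in (3.1). Thus $L$ takes positive definite values, and every $X$ with $L(X)>0$ has the required decomposition. Now take limits. A simplicial cone is realized by diagonal matrices, which gives the last assertion. ∎

**Remark 3.2.** Starting from diagonal matrices, we obtain the *standard pencil* of a tower. An extension does not change the ranks of elements of $C'$, so a standard pencil takes a value of rank one. If $J=\mathbb R$, then $L(\gamma(t))$ has the same rank as $L'(r_0)$. Extensions of a ray with $J=\mathbb R$ give the Hankel systems, and those with $m=1$ give systems as in Theorem 1.1.

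## 4. The boundary of a realizable cone

From now on $L$ is a reduced realization of $C$.

**Proposition 4.1.** *The set $\mathcal E$ has dimension at most one.*

*Proof.* Otherwise $\mathcal E$ contains a smooth surface $x(s_1,s_2)$ on which $L$ has constant rank. Let $x,x_i,x_{ij}$ denote its value and derivatives at $0$. After a congruence,
$$L(y)=\begin{pmatrix}L_{11}(y)&\eta(y)^*\\ \eta(y)&L_{22}(y)\end{pmatrix},\qquad L(x)=I\oplus0 .$$
Put $\eta_i=\eta(x_i)$. Constant rank gives $L_{22}(x_i)=0$ and $L_{22}(x_{ij})=\eta_i\eta_j^*+\eta_j\eta_i^*$. Since $x$ is extreme, $\eta_1$ and $\eta_2$ are independent over $\mathbb R$. We may take them orthonormal for the real trace inner product. Put
$$\ell=\operatorname{tr}L_{22},\qquad \zeta=\operatorname{Re}\operatorname{tr}\eta_1^*\eta+i\operatorname{Re}\operatorname{tr}\eta_2^*\eta .$$
Then $|\zeta|^2\le\|L_{11}\|\,\ell$ on $C$, and $x$ is the only zero of $\ell$ in the base.

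Let $Z=Z_1+iZ_2$, with $Z_1,Z_2$ Hermitian, be the weighted shift on $\mathbb C^7$ with weights $1,1,1,2,2,2$. Then $[Z^*,Z]$ is supported on the projection $P$ onto coordinates $1,4,7$. Put
$$X_\epsilon=x\otimes I+\epsilon\sum x_i\otimes Z_i+\epsilon^2\Bigl(\tfrac12\sum x_{ij}\otimes Z_iZ_j+c\,e\otimes P\Bigr)+c'\epsilon^3e\otimes I .$$
The $\epsilon^2$ term of the Schur complement in $L(X_\epsilon)$ is
$$\tfrac12(\eta_2\eta_1^*-\eta_1\eta_2^*)\otimes[Z_1,Z_2]+cL_{22}(e)\otimes P.$$
So $X_\epsilon\in\mathcal D_7$ for large fixed $c,c'$ and all small $\epsilon>0$.

Write $X_\epsilon=\sum y_\alpha\otimes a_\alpha a_\alpha^*$ with $y_\alpha\in\mathcal E$. Discard the terms with $\ell(y_\alpha)>\sqrt\epsilon$, which have total size $O(\epsilon^{3/2})$. On the remaining terms, $\|L_{11}(y_\alpha)\|\to1$ uniformly. Regard $\phi_j=(\overline{a_{\alpha j}})_\alpha$ and $z=(\zeta(y_\alpha)/\epsilon)_\alpha$ as functions of $\alpha$. As $\epsilon\to0$,
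$$\langle\phi_j,\phi_l\rangle\to\delta_{jl},\qquad\langle z\phi_j,\phi_l\rangle\to Z_{lj},\qquad\limsup\|z\phi_j\|^2\le\bigl(Z_1^2+Z_2^2+c\,\ell(e)P\bigr)_{jj}.$$
For $j=2,3,5,6$, the last bound equals $\|Ze_j\|^2=\|Z^*e_j\|^2$. Hence, up to errors that tend to zero in norm,
$$z\phi_2=\phi_3,\quad\bar z\phi_3=\phi_2,\quad z\phi_3=\phi_4,\qquad z\phi_5=2\phi_6,\quad\bar z\phi_6=2\phi_5,\quad\bar z\phi_5=2\phi_4 .$$
On each set $\{|z|\le M\}$, both $(|z|^2-1)\phi_4$ and $(|z|^2-4)\phi_4$ therefore tend to zero, and so does $\phi_4$. Off this set, $\phi_4$ has norm $O(1/M)$. This contradicts $\|\phi_4\|\to1$. ∎

Let $f_1,f_2,\dots$ be the distinct irreducible polynomials that vanish on a $(d-1)$-dimensional part of $\partial C$, and let $f$ be their product. Then $f$ divides $\det L$, and $C_f=C$.

**Proposition 4.2.** *For each $i$ there are a face $G_i$ and Nash arcs $\gamma_1,\dots,\gamma_\nu$ in $\mathcal E$, where $\nu=\nu_i\ge0$, with the following properties for $t=(t_1,\dots,t_\nu)$ in an open box.*

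(a) *$F_i(t)=G_i\oplus\bigoplus_a\mathbb R_+\gamma_a(t_a)$ is a face, and $F_i(t)\cap F_i(t')=G_i$ for generic $t,t'$. The relative interiors of these faces fill an open piece of $\{f_i=0\}$, on which $f$ has multiplicity one.*

(b) *The supporting functional $\ell_t$ of $F_i(t)$ has kernel $\langle G_i\rangle\oplus\bigoplus_aT_a$, where $T_a$ is the plane spanned by $\gamma_a(t_a)$ and $\gamma_a'(t_a)$. In particular, $d=\dim G_i+2\nu_i+1$.*

(c) *The functionals $\ell_t,\partial_1\ell_t,\dots,\partial_\nu\ell_t$ are independent, with common kernel $\langle F_i(t)\rangle$. Moreover, $\operatorname{rk}_{f_i}y=0$ if and only if $y\in\langle G_i\rangle$.*

We call the faces $F_i(t)$ *cells* and the points $\gamma_a(t_a)$ *nodes*.

*Proof.* By Proposition 4.1, $\mathcal E$ is a finite union of points and Nash arcs. A face meets such an arc in finitely many points or contains it. Choose an open patch of $\partial C\cap\{f_i=0\}$ on which $\nabla f\ne0$, $\dim K_x$ and $\dim F_x$ are constant, and $F_x\cap\mathcal E$ consists of a fixed set and finitely many points that move along arcs as nonconstant Nash functions of $x$. Let $G$ be the cone generated by the fixed set. Then $F_x\cap F_{x'}=G$ for generic $x,x'$, so $G$ is a face.

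On a smaller patch, choose moving points $\gamma_1(t_1),\dots,\gamma_\nu(t_\nu)$ that form a basis of $\langle F_x\rangle/\langle G\rangle$. Writing $x=y+\sum w_a\gamma_a(t_a)$ with $y\in\langle G\rangle$ shows that $d-1\le\dim G+2\nu$.

On the other hand, $\langle F_x\rangle+\langle F_{x'}\rangle$ has dimension $\dim G+2\nu$ by Lemma 2.2(b). It is annihilated by $v^*L(\cdot)v'$ for $v\in K_x$ and $v'\in K_{x'}$, and this functional is nonzero when $v'$ is close to $v\neq0$. So $d-1=\dim G+2\nu$, and $(y,w,t)$ are local coordinates on the patch. This gives (b), and shows that $F_x$ depends only on $t$.

Suppose there is a further moving point $\delta(s)=y+\sum c_a\gamma_a(t_a)$. Differentiation in $t_a$ gives
$$(\partial_as)\,\delta'(s)\equiv c_a\gamma_a'(t_a)\pmod{\langle F_x\rangle}.\tag{4.1}$$
So exactly one $c_a$ is nonzero, and it is positive because $G$ is a face. Thus $F_x$ is simplicial modulo $\langle G\rangle$. The preimage of the $a$th ray is a face with a slice $\operatorname{conv}\{y_1,\dots,y_N\}+G$ parallel to $\langle G\rangle$, where $N\ge2$ and the $y_k$ are exposed.

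Take functionals on this slice that are minimized only at $y_1$ and only at $y_2$. They are strictly positive on $G\setminus\{0\}$, and some convex combination of them has more than one minimizer. We obtain a face $E$ with $E\cap G=\{0\}$ and $\langle E\rangle\cap\langle G\rangle\ne\{0\}$, contrary to Lemma 2.2(b). This proves (a).

By (2.1), $\ell_t(\gamma_a''(t_a))>0$. So $\partial_b\ell_t$ vanishes on $\langle F_i(t)\rangle$ and on $\gamma_a'$ for $a\ne b$, but not on $\gamma_b'$. This gives the first part of (c). Finally, $\partial_yf_i=0$ if and only if $\ell_t(y)=0$ for all $t$, which holds if and only if $y\in\bigcap_t\langle F_i(t)\rangle=\langle G\rangle$. ∎

**Proposition 4.3.** *If $i\ne l$, then $G_i\ne G_l$. If $G_i=\{0\}$, then $\operatorname{rk}_{f_i}z=1$ for some $z\in C$.*

*Proof.* Suppose $G_i=G_l$. The lineality space of $\overline{C+\langle G_i\rangle}$ is $\langle G_i\rangle$, by Proposition 4.2(c). By Lemma 2.1(b) we may pass to the quotient. So it suffices to assume $G_i=G_l=\{0\}$, allowing $i=l$, and to prove that $i=l$ and that $z$ exists. We may assume $d=2\nu+1>1$.

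Take generic cells $F=F_i(t)$ and $F'=F_l(t')$, with relative interior points $x,y$ and supporting functionals $\ell,\ell'$. Put $X_0=\operatorname{diag}(x,y)$. By Lemma 2.2(b), the $2\nu$ nodes are independent. Then
$$N(X_0)=\langle F\rangle_{\mathbb C}\otimes e_1\oplus\langle F'\rangle_{\mathbb C}\otimes e_2,$$
and its only product vectors with first factor in $\overline{\mathcal E}$ come from the nodes.

*Step 1: $\dim N(X)\ge d$ for generic $X\in\partial\mathcal D_2$ near $X_0$.* Sums of $2\nu$ terms $v\otimes aa^*$ with $v\in\mathcal E$ form a set of dimension at most $8\nu<4d-1$. So a generic boundary point has more than $2\nu$ nonproportional atoms.

Suppose such points $X_n\to X_0$ have $\dim N(X_n)\le2\nu$. Taking limits of decompositions of bounded length shows that each atom of $X_0$ is a limit of atoms of $X_n$. Hence $N(X_n)\to N(X_0)$. After passing to a subsequence, two distinct normalized atoms converge to the same atom, say $\gamma_a\otimes e_1$. Their normalized difference tends to a nonzero vector $\sigma\gamma_a'\otimes e_1+\sigma'\gamma_a\otimes e_2$ in $N(X_0)$. This is impossible, since $\gamma_a'\notin\langle F\rangle$ and $\gamma_a\notin\langle F'\rangle$.

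*Step 2: a fixed atom.* Up to a set of smaller dimension, divide $\{X\in\partial\mathcal D_2:\dim N(X)\ge d\}$ into finitely many patches. On each, we require that the nullity of $L(X)$ be constant, and that the first factors of the atoms consist of a fixed set and finitely many moving points. This is possible because an arc that supplies infinitely many first factors consists entirely of first factors.

Take generic nearby $X,X'$ in one patch, and nearby kernel vectors $\xi,\xi'$. Each of the two column conditions in Lemma 2.2(a) defines a subspace of $V\otimes M_2$ of dimension at least $2d$. Both subspaces lie in the kernel of the nonzero functional $\beta\mapsto\xi^*L(\beta)\xi'$, so they intersect. By Lemma 2.2(a), the fixed set is nonempty. Choose one point from it for each patch.

We obtain a finite set $\mathcal Z\subseteq\mathcal E$, independent of $x$ and $y$, with the following property. For every $X\in\partial\mathcal D_2$ near $X_0$, there are $z\in\mathcal Z$ and unit vectors $a$ and $\xi\in\ker L(X)$ with $L(z)\xi(a)=0$. Indeed, this is a closed condition that holds generically.

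*Step 3: a limit.* Let $\phi\ne0$ be a functional that annihilates $F$ and $F'$. By (2.1), $\phi^2\le c\,\ell\ell'$ on $C$. Choose $\beta\in V$ with $\phi(\beta)\ne0$, and choose $\tau_\epsilon$ so that
$$X_\epsilon=\begin{pmatrix}x&\epsilon\beta\\ \epsilon\beta&y\end{pmatrix}+\tau_\epsilon e\otimes I\in\partial\mathcal D_2 .$$
A decomposition of $X_\epsilon$ and the Cauchy–Schwarz inequality give $\tau_\epsilon\ge c'\epsilon$ with $c'>0$. By first order perturbation theory, $Q=P_xL(\beta)P_y$ is nonzero. Also, limits of unit kernel vectors of $L(X_\epsilon)$ are eigenvectors of $\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix}$ for the eigenvalue $-\|Q\|$, so both of their components are nonzero. Step 2 now gives $z\in\mathcal Z$ for which
$$K_x\oplus K_y\ni(v,v')\mapsto L(z)(v+v')\quad\text{is not injective}.\tag{4.2}$$

For fixed $z$, condition (4.2) is Zariski closed in $(x,y)$. By irreducibility, a single $z$ satisfies it on all of $\{f_i=0\}\times\{f_l=0\}$. By Proposition 4.2(c), $z$ has positive rank for both $f_i$ and $f_l$.

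Suppose $i\ne l$ or $\operatorname{rk}_{f_i}z\ge2$. For generic $a\in\operatorname{int}C$ there are then real $\tau\ne\tau'$ with $f_i(a-\tau z)=f_l(a-\tau'z)=0$. The two kernels are eigenspaces of $L(a)^{-1}L(z)$ for distinct nonzero eigenvalues. This contradicts (4.2). ∎

## 5. Cones with an element of rank one

Throughout this section, $p\in C$ satisfies $\operatorname{rk}_{f_i}p=1$, and $V^0=\langle G_i\rangle+\mathbb Rp$. After shrinking the box, $\ell_t(p)>0$, so that $V=V^0\oplus\bigoplus T_a$.

For a single curve, the next lemma reduces to the known characterization of rational normal curves by uniqueness of secant spaces, due to Catalano-Johnson. The method of tangential projection is that of Chiantini and Ciliberto [5]. The case of two nodes goes back to Kummer's line congruences of order one.

**Lemma 5.1.** *The indices of the nodes can be partitioned into sets $S_1,\dots,S_q$ with the following properties. The spaces $V^\mu=V^{\mu-1}+\sum_{a\in S_\mu}T_a$ do not depend on $t$. The arcs $\gamma_a$ with $a\in S_\mu$ project into a single rational normal curve of degree $2|S_\mu|-1$ in $\mathbb P(V^\mu/V^{\mu-1})$.*

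*Proof.* Work in $V/V^0$, and let $Z_a$ be the irreducible complex projective curve containing the image of $\gamma_a$.

*Uniqueness.* The hypersurface $\{f_i=0\}$ is the graph of a rational function on $V/V^0$, modulo $\langle G_i\rangle$. By Proposition 4.2(c), the kernel of its Hessian at $\sum w_a\gamma_a(t_a)$ is the span of the nodes. This algebraic identity extends to the complex curves. So any two decompositions $v=\sum x_a$, with $[x_a]\in Z_a$, of a generic complex vector $v$ have the same span. The differentiation in (4.1) shows that each summand of one is proportional to a summand of the other. Thus:

(U) *A generic vector determines the set $\{x_a\}$ of its summands.*

Let $\pi$ be the projection from $\sum_{c\in A}T_c$ at generic points $x_c^0$. Then a generic $\pi v=\sum_{a\notin A}\pi x_a$ still determines the set $\{x_a:a\notin A\}$. To see this, consider
$$\epsilon^{-1}\sum_{c\in A}(x_c-x_c^0)+\sum_{a\notin A}x_a=v .$$
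Each decomposition of $\pi v$ gives a nondegenerate solution in the limit $\epsilon=0$. By the implicit function theorem, two different decompositions would persist for an open set of vectors $\sum x_c^0+\epsilon v$, contrary to (U). In particular, $\pi$ is birational on each $Z_a$ with $a\notin A$, and it does not identify two distinct such curves.

*The partition.* Write $\gamma_a''=\sum_b(\alpha_{ab}\gamma_b+\beta_{ab}\gamma_b')$. For $a\ne b$, write $a\to b$ if $(\alpha_{ab},\beta_{ab})\not\equiv0$. Differentiation in $t_c$, for $c\ne a$, gives
$$\partial_c\beta_{ac}+\alpha_{ac}+\beta_{ac}\beta_{cc}=0,\qquad\partial_c(\alpha_{ab},\beta_{ab})=-\beta_{ac}(\alpha_{cb},\beta_{cb})\quad(b\ne c).$$
So $a\to c$ implies $\beta_{ac}\not\equiv0$, and $a\to c\to b$ implies $a\to b$ when $a\ne b$. Let the $S_\mu$ be the classes of mutually related indices, ordered so that arrows never point to a later class. Then each $V^\mu$ is constant.

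The space $V^\mu/V^{\mu-1}$ is identified with the projection from all $T_c$ with $c\notin S_\mu$, so (U) holds there. We may therefore assume that there is one class, of size $m\ge2$.

*Two nodes.* Let $m=2$. Then $Z_1,Z_2\subseteq\mathbb P^3$ are not lines. On the product of their normalizations,
$$\Delta=\det(\gamma_1,\gamma_1',\gamma_2,\gamma_2')$$
is a nonzero section of a line bundle. Its degree on the $a$th factor is $2\deg Z_a+2g_a-2>0$, where $g_a$ is the genus. The map $(w,t)\mapsto w_1\gamma_1+w_2\gamma_2$ has Jacobian $\pm w_1w_2\Delta$.

Let $\Gamma$ be a component of $\{\Delta=0\}$ on which $[\gamma_1]\ne[\gamma_2]$ generically. If the ramification divisor over $\Gamma$ had three-dimensional image, the map would be locally finite of degree at least two near a generic point of that divisor, contrary to (U). So the line through $[\gamma_1]$ and $[\gamma_2]$ is constant along $\Gamma$. Then $Z_1$ or $Z_2$ is that line, a contradiction.

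Hence $Z_1=Z_2$, and $\Delta$ vanishes only on the diagonal. The curve is not planar, so the order of vanishing is four. Thus $\deg Z_1+g_1=3$, and $Z_1$ is a twisted cubic.

*More nodes.* Projecting from all but two of the $T_c$ shows that all the $Z_a$ equal one rational curve $Z$, and that each such projection maps it birationally onto a twisted cubic. Fix $a$, and let $D$ be the base divisor on $Z$ of the projection from $\sum_{b\ne a}T_b$. That projection is birational onto $\mathbb P^1$, so $\deg Z=1+\deg D$.

A tangent line meets a twisted cubic only at its point of contact, with multiplicity two. So $D-2[t_b]$ is independent of $t_b$, and the effective divisor $D-2\sum_{b\neq a}[t_b]$ is constant. A point in it would give a fixed nonzero vector $\sum_{b\ne a}(c_b\gamma_b+c_b'\gamma_b')$. Differentiating this vector in $t_b$ gives first $c_b'\beta_{ba}=0$, so $c_b'=0$, and then $c_b=0$. Hence $\deg Z=2m-1$. Since $Z$ spans $\mathbb P^{2m-1}$, it is a rational normal curve. ∎

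**Proposition 5.2.** *Let $g$ be $f$ or $f_i$. Suppose $\operatorname{rk}_gp=1$ and $C_g$ is pointed. Then each $C_g\cap V^\mu$ is a Gaussian extension of $C_g\cap V^{\mu-1}$. Up to positive scalars, the arcs $\gamma_a$ with $a\in S_\mu$ lie on its curve.*

*Proof.* Let $\rho_a$ be the generic value of $\operatorname{rk}_g\gamma_a$, and let $\rho_0$ be the largest rank on $\langle G_i\rangle$. The direct sum $F_i(t)$ is realized by a direct sum of pencils. So (2.2) and Proposition 4.2(a) give
$$\deg g\ge\rho_0+1+\sum_{a=1}^{\nu}\rho_a.\tag{5.1}$$
Put $S=S_q$, $m=|S|$, $V'=V^{q-1}$ and $C'=C_g\cap V'$. Choose a complement of $V'$ and write points as $(\bar x,y)$ with $y\in V'$.

*Step 1: factorization.* Let $n'=\deg g-\sum_{a\in S}\rho_a$. The points
$$e'=y_0+\tau p+\sum_{b\notin S}w_b\gamma_b(t_b),$$
with $y_0$ in the relative interior of $G_i$ and $\tau,w_b>0$, fill an open subset of $V'$. By (5.1) they have rank at most $n'$, so $g$ has degree at most $n'$ along $V'$. At $x=\sum_{a\in S}w_a\gamma_a(t_a)$, with $w_a>0$, the multiplicity of $g$ is at least $n'$. Also $x+e'\in\operatorname{int}C$. Hence $g(x+y)$ is a nonzero form of degree $n'$ in $y\in V'$.

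Let $L'$ be the restriction of $L|_{V'}$ to the range of $L(e')$. Let $M(\bar x)$ be the compression of $L$ to the orthogonal complement of that range. The part of $\det L$ of highest degree along $V'$ is $\det M(\bar x)\det L'(y)$. The corresponding part of $g$ divides it, and so has the form $\bar g(\bar x)g'(y)$. Thus $g(x+y)=\bar g(\bar x)g'(y)$.

The convex set $\{y:x+y\in\operatorname{int}C_g\}$ is a component of $\{g'\ne0\}$. Taking recession cones gives $C_{g'}=C'$. Moreover, $g'$ divides $\det L'$ and satisfies (5.1) for the remaining nodes. So the argument can be repeated on $V'$, and it suffices to treat $\mu=q$.

For $\bar x$ in an open set we now have
$$g(\bar x,y)=\bar g(\bar x)\,g'(y-\Psi(\bar x)),\tag{5.2}$$
where $\Psi(\bar x)$ is the $V'$-component of $x$. The map $v\mapsto\partial_vg'$ is injective because $C'$ is pointed. Comparing terms of degree $n'-1$ in $y$ shows that $\bar g\Psi$ is a polynomial. So (5.2) holds wherever $\bar g\ne0$.

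*Step 2: the base.* Let $\Omega$ be the projection of $\operatorname{int}C_g$ to $V/V'$. For $a\in\operatorname{int}C_g$, the polynomial $g(a+\tau e')$ has degree $n'$, so $\bar g\ne0$ on $\Omega$. Also $\bar g=0$ on $\partial\Omega$. Otherwise, take a segment from a point of $\operatorname{int}C_g$ to a lift of such a boundary point. After adding a large multiple of $e'$, the segment would avoid $\{g=0\}$, so the boundary point would lie in $\Omega$. By (5.2),
$$\operatorname{int}C_g=\{(\bar x,y):\bar x\in\Omega,\ y-\Psi(\bar x)\in\operatorname{int}C'\}.\tag{5.3}$$

The rational normal curve of Lemma 5.1 has real arcs. Parametrize its real rays by
$$\eta(\theta)=\sum_k\cos^{2m-1-k}\theta\,\sin^k\theta\;u_k,\qquad\theta\in\mathbb R/2\pi\mathbb Z.$$
We have $\deg\bar g=\sum_{a\in S}\rho_a$, and the degree of $\bar g$ in the direction of the $a$th node is at most $\rho_a$. Hence
$$\bar g\Bigl(\sum w_a\eta(\theta_a)\Bigr)=\delta(\theta)\prod w_a^{\rho_a}\tag{5.4}$$
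for some function $\delta$, first locally and then identically.

Let $J$ be a maximal open interval on which $\eta(\theta)\in\overline\Omega$. Its length is at most $\pi$, because $\Omega$ is not the whole space. After a projective change of parameter, $\eta(t)=\sum t^ku_k$ and $J$ is $(0,1)$ or $\mathbb R$.

Let $\mathcal M$ be the set of positive combinations of $m$ distinct points $\eta(t_a)$ with $t_a\in J$. By the proof of Theorem 3.1, $\mathcal M$ is open and convex, so $\mathcal M\subseteq\Omega$. A generic point of $\partial\mathcal M$ has the same form, with one $t_a$ at an end of $J$; here $\eta(\pm\infty)=\pm u_{2m-1}$ (see [14]).

If $\Omega\ne\mathcal M$, such a point lies in $\Omega$, and it stays in $\Omega$ when that parameter moves slightly past the end. By (5.4), all positive combinations of the new points then avoid $\{\bar g=0\}$, so they lie in $\Omega$. This contradicts the maximality of $J$. Hence $\Omega=\mathcal M$.

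Any $2m$ distinct points of a rational normal curve of this degree are independent. So the nodes in $S$ project to positive multiples of points $\eta(t_a)$ with $t_a\in J$. The rational function $\Psi(\sum w_a\eta(t_a))$ is locally a sum of terms $w_a\varphi_a(t_a)$, and it is symmetric. It therefore equals $\sum w_a\varphi(t_a)$ for one rational function $\varphi$ with no poles in $J$. Put $\gamma=(\eta,\varphi)$. By (5.3), $C_g$ is the closed cone generated by $C'$ and $\gamma(J)$.

*Step 3: the poles.* Fix distinct $s_1,\dots,s_m\in J$, and let $T$ be the span of $\gamma(s_a),\gamma'(s_a)$ for $a\ge2$. Let $y'\in\partial C'$, $\sigma\in\mathbb R$ and $w\in\mathbb C$, and let $t$ be any complex number that is not a pole. We claim that
$$\operatorname{Im}(w\gamma(t))+\sigma y'\notin T+\mathbb R_{>0}\gamma(s_1)+\operatorname{int}C'.\tag{5.5}$$
By (5.2), $g$ vanishes at
$$\epsilon w\gamma(t)+i\epsilon\sigma y'+i\sum_{a\ge2}w_a\gamma(t_a).$$
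If (5.5) failed, we could choose real $(w_a,t_a)=(1,s_a)+O(\epsilon)$ to cancel the $T$-component to first order. For small $\epsilon>0$, the imaginary part of this zero would then lie in $\operatorname{int}C_g$ by (5.3). That is impossible.

Put $P(t)=\prod_{a\ge2}(t-s_a)$. Newton's interpolation formula at the doubled points $s_a$ gives
$$\gamma(t)=\text{(polynomial of degree}<2m)+P(t)^2(t-s_1)\psi(t),$$
where $\psi$ is rational with values in $V'$. Modulo $T$, this reads
$$\gamma(t)\equiv P(t)^2\bigl[A+(t-s_1)A'+(t-s_1)\psi(t)\bigr],$$
with $A=\gamma(s_1)/P(s_1)^2$ and $A'$ real.

For $\operatorname{Im}t>0$, take $w=-P(t)^{-2}(t-s_1)^{-1}$ in (5.5). We find that $-\operatorname{Im}\psi(t)+y'\notin\operatorname{int}C'$ for all $y'\in\partial C'$. Hence $\operatorname{Im}\psi(t)\in C'$, since otherwise we could take $y'=\operatorname{Im}\psi(t)+\tau e'$ with $\tau>0$.

So every positive functional on $C'$ maps $\psi$ to a real rational Pick function. It follows that
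$$\psi(t)=c+tr_0+\sum_j\frac{c_j}{\lambda_j-t},\qquad r_0,c_j\in C',\quad\lambda_j\in\mathbb R\setminus J .$$
Absorbing the polynomial part of degree less than $2m$ into the $u_k$, we obtain (1.1), with $r_j=P(\lambda_j)^2|\lambda_j-s_1|c_j$. If $J=\mathbb R$, then $r_0\ne0$ because $C_g$ is pointed. ∎

## 6. The classification

**Proposition 6.1.** *Suppose all realizable cones of dimension less than $d$ are towers. Then $\operatorname{rk}_fp=1$ for some $p\in C$.*

*Proof.* **Case 1: every $G_i$ is nonzero.** Choose $G_l$ minimal under inclusion. By Lemma 2.1 and Remark 3.2, $G_l$ has a realization in which some $p\in G_l$ has rank one. Choose a family of cells $E(s)$ of $G_l$ that do not contain $p$.

The relative interior points $x$ of the faces $E(s)\oplus\bigoplus\mathbb R_+\gamma_a(t_a)$ of $F_l(t)$ form a manifold of codimension two in $V$. Take $x$ generic, with tangent space $W$. The point $x+p$ lies in the relative interior of $F_l(t)$. So Lemma 2.3 and (2.2) give
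$$\operatorname{rk}_fp=\operatorname{mult}_xf-1.$$
Since $f_l$ is invariant along $p$, it has multiplicity one at $x$. It remains to show that the other factors together contribute at most one.

The pencil $L_x$ vanishes on $W$. The lowest order term of $f_j$ at $x$ divides $\det L_x$, so it is a product of real linear forms on the plane $V/W$. Each of these forms can be taken nonnegative on $C_{f_j}$.

Suppose $j\ne l$ and $f_j(x)=0$, and let $\lambda_j$ be one of these forms. By minimality and Proposition 4.3, there is $y_j\in G_j\setminus G_l$. Then $\lambda_j(y_j)=0$ and $\ell_t(y_j)>0$, while $\ell_t(p)=0$ and $p\notin W$. Thus $p$ and $y_j$ span the two boundary rays of the image of $C$ in $V/W$.

All such $y_j$ therefore span the same ray in $V/W$. So for $\tau>0$, the point $x+\tau y_j$ lies in $\partial C_{f_{j'}}$ for every $j'\ne l$ with $f_{j'}(x)=0$. As $x$ and $\tau$ vary, these points fill an open piece of a hypersurface. Hence there is only one such $j$, and $f_j$ has multiplicity one at a generic point of this piece. By invariance along $y_j$, it has multiplicity one at $x$. Thus $\operatorname{rk}_fp=1$.

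**Case 2: $G_i=\{0\}$ for some $i$.** By Proposition 4.3, there is $z\in C$ with $\operatorname{rk}_{f_i}z=1$. By Propositions 4.2(c) and 5.2, $C_{f_i}$ is a tower over the ray of $z$. We parametrize the nodes by the curves of this tower.

If one of the curves has exactly one nonzero $r_j$, move that pole to infinity by a projective change of parameter, and enlarge $J$ to $\mathbb R$. This gives a tower $\hat C\supseteq C$. Its *generators* are $z$ and the finite values of its curves on the closed intervals $\overline J$.

*Step 1: the points of rank one.* For tuples $t,t'$ of node parameters, define a functional $B_{tt'}$ by $B_{tt'}(z)=1$ and, successively on each curve,
$$B_{tt'}(\gamma(s))=P_t(s)P_{t'}(s)\Bigl[B_{tt'}(r_0)+\sum_{j\ge1}\frac{B_{tt'}(r_j)}{P_t(\lambda_j)P_{t'}(\lambda_j)|s-\lambda_j|}\Bigr].\tag{6.1}$$
Here $P_t(s)=\prod(s-t_a)$, taken over the nodes on that curve. The polar parts agree with (1.1), so the definition is consistent.

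By induction, the kernel $(t,t')\mapsto B_{tt'}(y)$ is positive semidefinite for $y\in\hat C$. For generic $t,t'$, the null space of $B_{tt'}$ is $\langle F_i(t)\rangle+\langle F_i(t')\rangle$. We may normalize $\ell_t=B_{tt}$. Each curve has a nonzero $r_j$, since $\ell_t(\gamma_a'')>0$. So for generic $t$, the functional $B_{tt}$ is positive at every generator other than the nodes of $t$.

Let $\mathcal T$ be the smallest set of rays that contains $z$ and every curve with $J=\mathbb R$ and $r_0\in\mathcal T$. For $y\in\mathcal T$,
$$B_{tt'}(y)=h_y(t)h_y(t'),\qquad\text{where } h_z=1,\quad h_{\gamma(s)}(t)=P_t(s)h_{r_0}(t).$$
Distinct rays have nonproportional polynomials $h_y$. Let $\mathcal P$ be the span of these polynomials.

By Remark 3.2, the standard pencil of $\hat C$ has rank one on $\mathcal T$. Its determinant vanishes on the cells $F_i(t)$, so it is divisible by $f_i$. Hence $\operatorname{rk}_{f_i}y=1$ on $\mathcal T$. Put $Y=\mathcal T\cap C$. It suffices to find $p\in Y$ that lies in $G_l$ for every $l\ne i$.

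We need the following converse. For generic $t,t'$, a generator $y$ that is not a node and satisfies $B_{tt}(y)B_{t't'}(y)=B_{tt'}(y)^2$ lies in $\mathcal T$. We argue by induction on the curves. For $y=\gamma(s)$, the $2\times2$ matrices contributed to (6.1) by the nonzero $r_j$ must have a common null vector. Write $r_j$ as a sum of earlier generators. These all lie in $\mathcal T$ and have the same ratio $h(t)/h(t')$, so $r_j\in\mathcal T$. For generic $t,t'$, the factors $P_t(\lambda_j)/P_{t'}(\lambda_j)$ make the null vectors of different terms different. So the curve has only one pole, and it lies in $\mathcal T$.

*Step 2: a face of $\mathcal D_k$.* Choose generic $t^1,\dots,t^k$, with $k\ge2$ large enough that evaluation at these tuples is injective on $\mathcal P$. Let $\mathcal G$ be the face of $\mathcal D_k$ on which all the nonnegative functionals
$$X\mapsto B_{t^at^a}(X_{aa})+B_{t^bt^b}(X_{bb})-B_{t^at^b}(X_{ab}+X_{ba})$$
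vanish. Write an element of $\mathcal E$ as a sum of generators and apply Step 1. We find that, up to scalars, the atoms of a relative interior point of $\mathcal G$ are:

- $y\otimes e_b$, where $y$ is a node of $t^b$;
- $y\otimes v(y)$, where $y\in Y$ is not a node and $v(y)=(1/h_y(t^b))_b$.

Here we use that $v(y)$ determines the ray of $y$.

*Step 3: for every cell $F$ of $f_l$ with $l\neq i$, the $h_y$ with $y\in F\cap Y$ span $\mathcal P$.* Let $\alpha$ be the number of node arcs of $f_i$ contained in $G_l$. Their planes $T_a$ lie in $\langle G_l\rangle\cap\ker\ell_t$. Since $G_l\ne\{0\}$, the generic $\ell_t$ does not vanish on $G_l$, so $\dim G_l>2\alpha$. By Lemma 2.2(b) and Proposition 4.2(b), for generic $t$,
$$\dim\bigl(\langle F\rangle+\langle F_i(t)\rangle\bigr)=\dim G_l+\nu_l+\nu_i-\alpha=d-1+\tfrac12\dim G_l-\alpha>d-1 .$$
So the sum is $V$, and we may assume this for every $t^b$.

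Each atom $y\otimes v(y)$ is therefore a combination of node atoms plus a vector in $\langle F\rangle\otimes\mathbb C^k$. By Lemma 2.2(a), that vector is a sum of atoms with first factor in $F$. Now apply the map that sends $\beta\in V\otimes\mathbb C^k$ to the function $t\mapsto B_{t^1t}(\beta_1)$. It annihilates the node atoms and sends $y\otimes v(y)$ to $h_y$. The assertion follows.

*Step 4: the cone generated by $Y$ is realizable.* In $\mathcal G$, the first factor of an atom determines the second. So if $\sum y\otimes\xi\xi^*$ is a decomposition of a positive element of $\langle\mathcal G\rangle\otimes\mathrm{Her}_n$, compression shows that each $\xi\in\mathbb C^k\otimes\mathbb C^n$ is a product vector whose first factor is the one determined by $y$. Thus $\mathcal G$ is realizable.

Apply Lemma 2.1(b) to $\mathcal G$ at $\operatorname{diag}(0,x_2,\dots,x_k)$, with $x_b$ in the relative interior of $F_i(t^b)$. We claim that the compressed pencil vanishes at $X\in\langle\mathcal G\rangle$ exactly when $X_{11}=0$. One direction is clear.

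For the other, the list of atoms shows that $X$ is symmetric and that $B_{tt^b}(X_{ab})$ is independent of $b$. If $X_{11}=0$, then $B_{tt^b}(X_{1b})=0$ for all $t$. Differentiating at $t=t^b$ and using Proposition 4.2(c) gives $X_{1b}\in\langle F_i(t^b)\rangle$. Also $B_{t^at^b}(X_{ab})=B_{t^at^1}(X_{a1})=0$. Hence $L(X_{1b})P_{x_b}=0$ and $P_{x_a}L(X_{ab})P_{x_b}=0$, which proves the claim.

So the closure of $\{X_{11}:X\in\mathcal G\}$ is realizable. It is the direct sum of $\operatorname{cone}Y$ and the rays of the nodes of $t^1$ outside $\mathcal T$. By Lemma 2.1(a), $\operatorname{cone}Y$ is realizable, and so it satisfies Lemma 2.2(b).

*Step 5: a common point.* Call an exposed face $E$ of $\operatorname{cone}Y$ *spanning* if the $h_y$ with $y\in E\cap Y$ span $\mathcal P$. We show that all spanning faces have a common point $p\in Y$. By Step 3, this $p$ lies in every cell of every $f_l$ with $l\ne i$, hence in $G_l$, which finishes the proof.

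We use only Lemma 2.2(b) and the fact that $Y$ is closed and contains an arc of every curve in $\mathcal T$. These curves are Hankel curves glued at points, as in the intertwinings of [13]. We use induction on their number. If there are none, take $p=z$.

Suppose there is one curve. Then $Y\subseteq\mathbb{RP}^1$, the functionals are binary forms of degree $2m$, and a face is spanning when it contains $m+1$ points. If $Y=\mathbb{RP}^1$, no proper face is spanning.

Otherwise, the two ends of a gap of $Y$, together with any $m-1$ interior points of $Y$, generate a face of dimension $m+1$. Two such faces in $\mathbb R^{2m+1}$ cannot be disjoint, by Lemma 2.2(b). So any two gaps share an end. Since $Y$ contains an arc, it has at most two gaps, and $Y=[\alpha,\beta]\cup\{p\}$; we put $p=\alpha$ if there is one gap.

A nonzero form that is nonnegative on $Y$ and has $m+1$ zeros in $[\alpha,\beta]$ has simple zeros at $\alpha$ and $\beta$, and is negative outside $[\alpha,\beta]$. Hence every spanning face contains $p$.

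Now suppose there are several curves. Let $C_2$ be generated by the part of $Y$ on the last curve, and $C_1$ by the part on the earlier curves. Let $r$ be the point at which the last curve is attached. Let $\mathcal P_1,\mathcal P_2$ be the corresponding spans of polynomials. Then
$$\mathcal P_1\cap\mathcal P_2=\mathbb Rh_r,\qquad\langle C_1\rangle\cap\langle C_2\rangle=\mathbb Rr,\qquad\dim C_j=2\dim\mathcal P_j-1 .$$
Both cones are faces, exposed by sums of squares of linear forms in $h_y$. So $r\in Y$ by Lemma 2.2(b). Let $p_j\in C_j$ be the points given by induction, and suppose that neither works for $Y$.

A spanning face that omits $p_1$ does not span $\mathcal P_1$ within $C_1$. It must therefore omit $r$ and meet $C_2$ in a face $E_2$ that spans $\mathcal P_2$. In the same way, we obtain a spanning face $E_1$ of $C_1$ that omits $r$.

Take $t$ generic, and let $N_j$ be the face of $C_j$ on which $h_y(t)=0$. It is generated by $\dim\mathcal P_j-1$ nodes. By counting dimensions, a functional on $\langle C_j\rangle$ that annihilates $N_j$ has the form $y\mapsto h_y(t)\,\omega(h_y)$ with $\omega\in\mathcal P_j^*$. If it also annihilates $E_j$, then $\omega=0$. Therefore
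$$r=a_j+b_j,\qquad a_j\in\langle N_j\rangle,\quad b_j\in\langle E_j\rangle\qquad(j=1,2).$$
Rescaling exposing functionals so that they agree at $r$ shows that $N_1+E_2$ and $E_1+N_2$ are faces of $\operatorname{cone}Y$. Their intersection lies in $N_1+N_2$, and $a_1-b_2=a_2-b_1$ lies in both spans. By Lemma 2.2(b), $b_1\in\langle N_1+N_2\rangle$, and so $r\in\langle N_1+N_2\rangle$. But $\ell_t$ vanishes on this space and $\ell_t(r)>0$, a contradiction. ∎

*Proof of Theorem 1.3.* Towers are realizable by Theorem 3.1. For the converse we use induction on $d$, the case $d=1$ being trivial. Take $p$ as in Proposition 6.1, and let $f_i$ be the factor with $\operatorname{rk}_{f_i}p=1$.

If $\nu_i>0$, then by Proposition 5.2, $C$ is a Gaussian extension of a proper face. That face is realizable by Lemma 2.1, so it is a tower.

If $\nu_i=0$, then $f_i$ is linear and the other factors are invariant along $p$. So $C=G_i\oplus\mathbb R_+p$. The face $G_i$ is a tower, and the ray of $p$ can be added to its simplicial base. ∎

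**Corollary 6.2.** *Let $\mathcal S\subseteq M_n$ be an OMAX. Then $\dim\mathcal S\le2n-1$, and this bound is sharp. If $\mathcal S$ is reduced, it contains a rank one positive semidefinite matrix.*

*Proof.* We may assume that $\mathcal S$ is reduced. Take a cell $F_i(t)$, and let $n_0$ be the largest rank of $L$ on $G_i$. Lemma 2.3 gives $n-1\ge n_0+\nu_i$. By induction, $\dim G_i\le2n_0$. Hence $d=\dim G_i+2\nu_i+1\le2n-1$. The Toeplitz matrices attain this bound.

By Theorem 1.3, $\mathcal S$ is unitally completely order isomorphic to the system of a normalized standard pencil. Omit redundant summands of that pencil until it is reduced. By Remark 3.2 it still takes a value of rank one. A unital complete order isomorphism between reduced systems of matrices is a unitary similarity [3], and the result follows. ∎

*Proof of Theorem 1.4.* The equivalence of (a) and (b) is in [15]. If (a) holds, let $A_1$ be a reduced summand of $A$. Then $W(A_1)=W(A)$, and Corollary 6.2 gives (c). If (c) holds, then $\operatorname{span}\{I,A_1,A_1^*\}$ is an OMAX by Theorem 1.1, or because its cone is simplicial when the dimension is at most two. Since $W(A)=W(A_1)$, (b) follows. ∎

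**Corollary 6.3.** (a) *Let $A\in M_n$ be unitarily irreducible, with $n\ge2$. Then $\operatorname{span}\{I,A,A^*\}$ is an OMAX if and only if $\operatorname{Re}(e^{i\theta}A)$ has an eigenvalue of multiplicity $n-1$ for some real $\theta$.*

(b) *For $A\in M_3$, the system $\operatorname{span}\{I,A,A^*\}$ is an OMAX if and only if $A$ is unitarily reducible or the boundary of $W(A)$ contains a line segment.*

*Proof.* Part (a) restates Theorem 1.4(c). The sufficiency in (b) is known [6, 15]. For necessity, let $A$ be irreducible. By (a), some $\operatorname{Re}(e^{i\theta}A)$ has a double eigenvalue, which must be its largest or smallest. The compression of $\operatorname{Im}(e^{i\theta}A)$ to that eigenspace is not scalar, since otherwise the two Hermitian parts would have a common eigenvector. This gives a segment in the boundary of $W(A)$. ∎

**Remark 6.4.** Theorem 1.3 contains the polyhedral theorem of [9], since the proof produces a tower whose curves carry infinitely many extreme rays whenever it uses an extension. Proposition 4.1 alone excludes every cone with a two-parameter family of extreme rays, including those treated in [11, 16].
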